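\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\DeclareMathOperator{\opt}{alph}
\DeclareMathOperator{\huff}{huff}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Optimal Alphabetic Coding Takes $\Theta(n\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that finding an optimal alphabetic code for $n$ real weights
takes $\Omega(n\log n)$ arithmetic operations and comparisons.  Hence
the Hu--Tucker and Garsia--Wachs algorithms are optimal among algebraic
algorithms.  The bound holds for randomized algorithms with two-sided
error, even when the sorted order of the weights is known in advance,
and even when the task is only to verify a given code.  We also show
that the deterministic algebraic complexity of coming within
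$\epsilon$ bits per character of the optimum is
$\Theta(n\log(1/\epsilon))$, for all small $\epsilon\geq 1/n$.
\end{abstract}

\section{Introduction}

Alphabetic coding is one of the oldest problems shared by data
compression and searching.  The input is a sequence
$w=(w_1,\ldots,w_n)$ of positive weights, one for each character of an
ordered alphabet.  We must choose prefix-free binary codewords whose
lexicographic order agrees with that of the characters.  Equivalently,
we must choose a \emph{code-tree}, a binary tree with $n$ leaves in
which every internal node has two children.  If its leaves have depths
$d_1,\ldots,d_n$ from left to right, then its \emph{cost} is
$\sum_i w_id_i$.  We write $\opt(w)$ for the minimum cost, and
$\huff(w)$ for the minimum when the weights may be assigned to the
leaves in any order.

Huffman's algorithm~\cite{Huf52} solves the unordered problem in
$O(n\log n)$ time, or in $O(n)$ time once the weights are
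sorted~\cite{vL76}.  For the alphabetic problem, Gilbert and
Moore~\cite{GM59} gave an $O(n^3)$-time algorithm and
Knuth~\cite{Knu71} an $O(n^2)$-time one.  Hu and Tucker's algorithm of
1971~\cite{HT71} can be implemented in $O(n\log n)$ time, as can its
simplification by Garsia and Wachs~\cite{GW77,Knu98}.  That bound has
not been improved for general weights.

Faster constructions give up optimality.  Those descended from
Shannon's, such as Mehlhorn's~\cite{Meh77}, come within two bits per
character of the entropy; see Bruno et al.~\cite{BDDV24} for recent
linear-time algorithms of this kind.  They are also the basis of
dynamic alphabetic coding.  Gagie~\cite{Gag05} made Mehlhorn's code
dynamic, and Golin et al.~\cite{GIL18} maintained a code-tree within an
additive constant of the optimum.  This line of work raises the
question of whether speed really has to be paid for with longer
encodings.

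In particular, can an optimal alphabetic code be found in $o(n\log n)$
time?  The question was already an old one when Klawe and
Mumey~\cite{KM95} studied it.  They gave linear-time algorithms for
weights that are exponentially separated or within a constant factor of
one another.  They also showed that certain methods, including those
that build Hu and Tucker's intermediate tree, can be used to sort; this
says nothing about other methods.  Larmore and Przytycka~\cite{LP98}
beat $n\log n$ for small integer weights, and Hu, Larmore and
Morgenthaler~\cite{HLM05} achieved linear time for integers from any
range that can be sorted in linear time.  As far as we know, no
superlinear lower bound has been proved for the problem itself, even
for algorithms that only add and compare weights.

Two standard arguments fail here.  There are fewer than $4^n$
code-trees, so counting outputs gives only a linear bound.  Moreover,
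the inputs for which a given tree is optimal form a convex set, which
has only one connected component.  The closest earlier result is due to
Belal and Elmasry~\cite{BE06}, who proved a deterministic
$\Omega(n\log n)$ bound for verifying that an unordered prefix-free
code is optimal.  The insight that the optimality of a single Huffman
code can be as hard to check as sorting is theirs.

We prove that optimal alphabetic coding takes $\Omega(n\log n)$ time.
In Section~\ref{gadget_section}, we construct a family of inputs whose
optimal cost reveals whether a point lies in the permutohedron.  In
Section~\ref{bound_section}, we use this family to prove our main
theorem.  The theorem covers randomized algorithms, and it holds when
the sorted order of the weights is fixed, in which case Huffman coding
takes linear time.

Section~\ref{variations_section} treats three related questions.  We
show that verifying a code is as hard as building one; that a bounded
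ratio between the weights, which Klawe and Mumey showed is enough for
linear time, cannot be relaxed to any unbounded ratio; and that a
deterministic algorithm needs $\Theta(n\log(1/\epsilon))$ time to come
within $\epsilon$ bits per character of the optimum.

We work in the following algebraic model, for any constant $D\geq2$.  A
\emph{deterministic algorithm} for inputs of a given length is a finite
ternary tree.  Each internal node evaluates a real polynomial of degree
at most $D$ in the inputs and the values computed at its ancestors, and
branches on the sign of the result.  Each leaf holds an output, and the
\emph{time} is the height of the tree.  A \emph{randomized algorithm}
is a probability distribution over deterministic ones with a common
time bound; on every input, it must be correct with probability at
least $2/3$.  The model includes algebraic decision trees of bounded
degree.  Since we can keep numerators and denominators separately, it
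also includes, up to a constant factor in time, computation trees and
real RAMs with $+,-,\times,\div$ and comparisons.  It does not include
the floor function or access to the bits of a weight, and we claim no
lower bound for the word RAM.  Logarithms are binary, and hidden
constants may depend on $D$.

\section{Permutohedra in Optimal Codes}
\label{gadget_section}

This section constructs the hard inputs.  We first build an unordered
instance with many optimal trees, then perturb some of its weights, and
finally turn it into an alphabetic instance.

Let $m=2^k$ with $k\geq1$, and let
\[
B=\Bigl\{x\in[0,m+1]^m:\ \sum_i x_i=\tbinom{m+1}{2}\Bigr\}\ .
\]
The \emph{permutohedron} $P\subseteq B$ is the convex hull of the
permutations of $(1,\ldots,m)$.  For $x\in B$, let
\[
\viol(x)=\max_{I\subsetneq\{1,\ldots,m\}}
 \Bigl(\tbinom{|I|+1}{2}-\sum_{i\in I}x_i\Bigr)\ .
\]
Taking $I=\emptyset$ shows that $\viol(x)\geq0$.  By Rado's
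theorem~\cite{Rad52}, $x\in P$ if and only if $\viol(x)=0$.

Let $C=200m^2$.  For $0\leq j\leq k$, let $m_j=2^{k-j}$ and
\[
z_j(i)=4^jC+8^ji\ .
\]
Define
\begin{align*}
X_j&=\{z_j(i):0\leq i\leq m_j\}&&(0\leq j\leq k)\ ,\\
A_j&=\{z_j(i):-1\leq i\leq m_j+1\}&&(0\leq j<k)\ ,\\
A_k&=\{z_k(0)\}\ ,
\end{align*}
and let $Q_j$ be the multiset union of $X_j,A_j,A_{j+1},\ldots,A_k$.
Since $8^j(m_j+1)\leq2\cdot4^jm$, every member of $X_j$ or $A_j$ is
within one percent of $4^jC$.  The next lemma says that an optimal tree
for $Q_j$ can cut $X_j$ wherever we like.

\begin{lemma}
\label{cut_lemma}
Let $0\leq j\leq k$ and $\delta_j=2(k-j)+1$.  For each integer $c$ with
$0\leq c<m_j$, there is an optimal unordered code-tree for $Q_j$ in
which the member $z_j(i)$ of $X_j$ has depth $\delta_j+1$ if $i\leq c$
and depth $\delta_j$ if $i>c$.
\end{lemma}

\begin{IEEEproof}
We use downward induction on $j$.  For $j=k$ we have $c=0$ and
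$Q_k=\{z_k(0),z_k(0),z_k(1)\}$, and Huffman's algorithm assigns the
depths $2,2,1$.

Suppose $j<k$.  In sorted order, the members of $X_j$ and $A_j$
together have the indices
\[
-1,0,0,1,\ \ 1,2,2,3,\ \ \ldots,\ \ m_j-1,m_j,m_j,m_j+1\ .
\]
These form the quadruples $(2r-1,2r,2r,2r+1)$ for
$0\leq r\leq m_{j+1}$, and quadruple $r$ has total weight $z_{j+1}(r)$.
To within one percent, these weights are $4^jC$, sums of two are
$2\cdot4^jC$, and sums of four and all other members of $Q_j$ are at
least $4\cdot4^jC$.  So Huffman's algorithm can begin by merging these
weights in consecutive pairs, and then merging those pairs in
consecutive pairs.  What remains is $Q_{j+1}$.  Therefore, if we take
any optimal tree for $Q_{j+1}$ and replace each leaf in $X_{j+1}$ by a
complete tree on its quadruple, we obtain an optimal tree for $Q_j$.

Do this with the tree given by the inductive hypothesis for
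$c'=\lfloor c/2\rfloor$.  Quadruples $0,\ldots,c'$ then lie at depth
$\delta_j+1$ and the others at depth $\delta_j$.  Thus, every copy of
$z_j(i)$ has depth $\delta_j+1$ if $i\leq2c'$ and depth $\delta_j$ if
$i\geq2c'+2$, while $z_j(2c'+1)$ has one copy at each depth.  We take
the deeper copy to be the member of $X_j$ if $c=2c'+1$, and the
shallower copy if $c=2c'$.
\end{IEEEproof}

Let $F$ be what is left of $Q_0$ after we remove the members
$C+1,\ldots,C+m$ of $X_0$.  It has $2m+3k$ members, all at least $C-1$,
and no value occurs in it more than twice.  For $x\in B$, let
\[
h(x)=\huff(F,C+x_1,\ldots,C+x_m)\ ,
\]
and let $h_0=\huff(Q_0)$.

\begin{lemma}
\label{huffman_lemma}
For $x\in B$ we have $h(x)\leq h_0-\viol(x)$.  For $x\in P$ we have
$h(x)=h_0$.
\end{lemma}

\begin{IEEEproof}
Let $I\subsetneq\{1,\ldots,m\}$ and $c=|I|$.  Choose a permutation $v$
of $(1,\ldots,m)$ that has $1,\ldots,c$ in the positions $I$.  Take the
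tree of Lemma~\ref{cut_lemma} for $j=0$ and this $c$, and change the
weight of each member $C+v_i$ of $X_0$ to $C+x_i$.  Its cost becomes
\[
h_0+\delta_0\sum_{i=1}^m(x_i-v_i)+\sum_{i\in I}(x_i-v_i)\ .
\]
The first sum is zero and the second is
$\sum_{i\in I}x_i-\binom{c+1}{2}$.  Minimizing over $I$ proves the
first claim.

The function $h$ is a minimum of affine functions, so it is concave.
It equals $h_0$ at every permutation of $(1,\ldots,m)$.  Hence
$h\geq h_0$ on $P$, and the first claim gives equality.
\end{IEEEproof}

To pass to alphabetic codes we use two known facts.  First,
$\opt(w)=\huff(w)$ when $w$ is non-increasing.  This is because some
optimal unordered code then has non-decreasing codeword lengths, and
such lengths can be realized in lexicographic order~\cite{SK64}.  The
second fact is the reduction step of the Garsia--Wachs algorithm, in
the form given by Knuth~\cite[Section~6.2.2]{Knu98}.

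\begin{theorem}[Garsia and Wachs, 1977]
\label{gw_theorem}
Let $n\geq2$ and put $w_0=w_{n+1}=\infty$.  Let $i\geq1$ be least such
that $w_i\leq w_{i+2}$, and let $j<i$ be greatest such that
$w_j\geq w_i+w_{i+1}$.  Form $w'$ from $w$ by deleting $w_i$ and
$w_{i+1}$ and inserting their sum immediately after $w_j$.  Then
$\opt(w)=w_i+w_{i+1}+\opt(w')$.
\end{theorem}

We split each variable weight $C+x_i$ into the two parts
\[
a_i=C/2+4mi\ ,\qquad a'_i=C/2-4mi+x_i\ .
\]
Let $w(x)$ consist of $F$ in non-increasing order followed by
$a_1,a'_1,\ldots,a_m,a'_m$.  For every $x\in B$,
\begin{equation}
\label{order_equation}
96m^2\leq a'_m<\cdots<a'_1<a_1<\cdots<a_m\leq104m^2 .
\end{equation}
The length of $w(x)$ is $4m+3k\leq6m$.  Its total weight equals that of
$Q_0$, and so that of $Q_k$, which is
\[
U=600m^4+m^3\ .
\]

\begin{lemma}
\label{alphabetic_lemma}
For $x\in B$ we have $\opt(w(x))=h(x)+mC+\binom{m+1}{2}$.
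\end{lemma}

\begin{IEEEproof}
Both sides are continuous, so we may assume that the $x_i$ are distinct
and are not integers.  We claim that, after $i-1$ applications of
Theorem~\ref{gw_theorem}, the sequence consists of a non-increasing
prefix containing $F$ and $C+x_1,\ldots,C+x_{i-1}$, followed by
$a_i,a'_i,\ldots,a_m,a'_m$.

This is true for $i=1$; suppose it is true for some $i\leq m$.  No
value occurs three times in the prefix, and all its entries exceed
$a_i$ and $a'_i$.  So each entry of the prefix is strictly greater than
the entry two places to its right.  The entry two places to the right
of $a_i$ is $a_{i+1}$ or $\infty$, which exceeds $a_i$.  Thus, the next
application deletes $a_i$ and $a'_i$ and inserts $C+x_i$ at its sorted
position in the prefix.  This proves the claim.

After $m$ applications the sequence is non-increasing, so its optimal
cost is $h(x)$.  The applications themselves contribute
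$\sum_i(C+x_i)=mC+\binom{m+1}{2}$.
\end{IEEEproof}

Finally, we place several copies of this instance side by side.  One
copy is enough for the main theorem, but we need more in
Section~\ref{variations_section}.  We write a point of $B^t$ as
$x=(x^1,\ldots,x^t)$ and call $x^b$ its $b$th \emph{block}.

\begin{theorem}
\label{gadget_theorem}
Let $m\geq2$ be a power of two, let $n\geq7m$ and let
$t=\lfloor n/(7m)\rfloor$, so that $tm\geq n/14$.  There are a number
$\kappa$ and an affine map $W$ from $B^t$ to sequences of $n$ weights
such that:
\begin{enumerate}
\item the weights in $W(x)$ lie between $96m^2$ and $1201m^4$, and
their relative order does not depend on $x$;
\item $\opt(W(x))\leq\kappa-\sum_b\viol(x^b)$ for $x\in B^t$;
\item $\opt(W(x))=\kappa$ for $x\in P^t$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Let
\[
W(x)=\bigl(w(x^1),2U,\ldots,w(x^t),2U,\ 2U,\ldots,2U\bigr)\ ,
\]
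where the final copies of $2U$ bring the length to $n$.  The first
property follows from~(\ref{order_equation}).  Let $W^*$ be the
sequence in which each $w(x^b)$ is replaced by the single weight $U$.
It does not depend on $x$.  By Lemmas~\ref{huffman_lemma}
and~\ref{alphabetic_lemma}, the other two properties follow from
\begin{equation}
\label{sum_equation}
\opt(W(x))=\opt(W^*)+\sum_b\opt(w(x^b))\ .
\end{equation}

To prove this, multiply $w(x^b)$ and the separator $2U$ just after it
by $\theta_b$, where $\theta_1>\cdots>\theta_t>0$, and apply
Theorem~\ref{gw_theorem} repeatedly.  Suppose the first $b-1$ blocks
have been reduced to single weights, so that the sequence begins
\[
\theta_1U,\ 2\theta_1U,\ \ldots,\ \theta_{b-1}U,\ 2\theta_{b-1}U\ .
\]
While block $b$ has at least two entries, each entry of this prefix
exceeds the entry two places to its right.  Also, both neighbours of
block $b$ exceed its total weight, so they act as the sentinels
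$\infty$ do.  Hence each step acts on block $b$ exactly as it would if
that block stood alone, until the block is a single weight.  Reducing
all the blocks in turn proves the scaled version
of~(\ref{sum_equation}).  Letting every $\theta_b$ tend to $1$
proves~(\ref{sum_equation}).
\end{IEEEproof}

\section{The Lower Bound}
\label{bound_section}

By Theorem~\ref{gadget_theorem}, an algorithm for alphabetic coding can
test membership in $P^t$.  We now show that this test is expensive.  We
follow Grigoriev, Karpinski, Meyer auf der Heide and
Smolensky~\cite{GKMS96} in examining leading terms at points very close
to a vertex, and Grigoriev~\cite{Gri99} in combining this with the
gradient method of Baur and Strassen~\cite{BS83}.  The general bounds
in~\cite{GKMS96,Gri99} depend on the number of facets, which for $P$ is
exponential, so we give a direct proof.

Let $\xi_1,\ldots,\xi_N$ be affine coordinates on $\mathbb{R}^N$ with
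origin $v$, and expand a nonzero polynomial $g$ in them.  Among the
monomials of lowest total degree in $g$, choose the one with the
largest exponent of $\xi_N$, breaking ties by the largest exponent of
$\xi_{N-1}$, and so on.  We call it the \emph{initial monomial} of $g$.
The initial monomial of a product is the product of the initial
monomials.  We call $v$ a \emph{corner} of $g$ if, for some such
coordinates, the initial monomial of $g$ is divisible by
$\xi_1\cdots\xi_N$.

A \emph{program of length $L$} for $g$ is a sequence of assignments
$y_i=g_i(x,y_1,\ldots,y_{i-1})$, for $1\leq i\leq L$, in which each
$g_i$ is a polynomial of degree at most $D$ and $y_L=g(x)$.  We first
show that a polynomial with a short program has few corners.

\begin{lemma}
\label{corner_lemma}
If a nonzero polynomial $g$ in $N\geq2$ variables has a program of
length $L$, then it has at most $D^{N+2L}$ corners.
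\end{lemma}

\begin{IEEEproof}
Let $v$ be a corner and let $a\xi^\alpha$ be the initial term there, so
every $\alpha_i\geq1$.  Let $\mu=\sum_i\alpha_i\geq2$, and let $q_v$ be
the homogeneous part of $g$ of degree $\mu$ at $v$.  Consider the
matrix with entries $\xi_i\xi_j\,\partial_i\partial_jq_v$.  Each entry
contains only monomials of $q_v$.  So the monomial $\xi^{N\alpha}$ can
arise in the determinant only by taking $\xi^\alpha$ from every factor,
and its coefficient is
\[
a^N\det\bigl(\alpha\alpha^{\mathsf T}-\diag(\alpha)\bigr)
=(-a)^N(1-\mu)\prod_i\alpha_i\neq0\ .
\]
Hence the Hessian determinant of $q_v$ is not identically zero.  This
property survives linear changes of variables, so we return to the
standard coordinates and write $g(v+p)=q_v(p)+{}$terms of higher degree
in $p$.

Take any finite set of corners.  For each of them, the polynomial map
$\nabla q_v:\mathbb{C}^N\to\mathbb{C}^N$ has a Jacobian determinant
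that is not identically zero.  So every vector outside some
hypersurface is the image of a point at which the Jacobian is
nonsingular.  We can therefore choose one $\eta\in\mathbb{C}^N$ such
that, for each of our corners, $\nabla q_v(p)=\eta$ has a nonsingular
solution $p_v$.

The expression $\rho^{1-\mu}\,\nabla g(v+\rho p)$ is polynomial in
$\rho$ and $p$, and equals $\nabla q_v(p)$ at $\rho=0$.  By the
implicit function theorem, for all small $\rho>0$ it takes the value
$\eta$, with nonsingular Jacobian, at a point $p$ close to $p_v$.  Put
$\rho=\tau^{1/(\mu-1)}$.  Then, for all small $\tau>0$, the system
\begin{equation}
\label{gradient_equation}
\nabla g(x)=\tau\eta
\end{equation}
has an isolated complex solution that tends to $v$ as $\tau\to0$.  For
small enough $\tau$, different corners give different solutions.

It remains to count the isolated solutions
of~(\ref{gradient_equation}).  Consider the following equations in $x$,
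$y_1,\ldots,y_L$ and $u_1,\ldots,u_L$:
\begin{align*}
y_i&=g_i(x,y_1,\ldots,y_{i-1})&&(1\leq i\leq L)\ ,\\
u_i&=\textstyle\sum_{j>i}u_j\,\partial g_j/\partial y_i
 &&(1\leq i<L)\ ,\\
u_L&=1\ ,\\
\tau\eta&=\textstyle\sum_ju_j\,\nabla_xg_j\ .
\end{align*}
The first three lines determine $y$ and $u$ as polynomials in $x$.  By
the chain rule, the last line is then~(\ref{gradient_equation}).  So
isolated solutions of~(\ref{gradient_equation}) give isolated solutions
of these $N+2L$ equations in $N+2L$ unknowns.  Each equation has degree
at most $D$.  B\'ezout's inequality~\cite[Chapter~8]{BCS97} bounds the
number of isolated solutions by the product of the degrees, which is at
most $D^{N+2L}$.
\end{IEEEproof}

Next, we show that a fast membership test yields a few polynomials with
short programs whose corners include many of the $(m!)^t$ vertices of
$P^t$.

\begin{lemma}
\label{membership_lemma}
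There is a constant $m^*$ such that, for $m\geq m^*$ and $t\geq1$,
every randomized algorithm that decides whether a given $x\in B^t$ lies
in $P^t$ takes $\Omega(tm\log m)$ time.
\end{lemma}

\begin{IEEEproof}
Let the algorithm take time $T$.  By eliminating the last coordinate of
each block, we identify the affine hull of $B^t$ with $\mathbb{R}^N$,
where $N=t(m-1)$.  The value computed at each node is then a polynomial
on $\mathbb{R}^N$.

For each vertex $v$ of $P^t$, define
\[
\xi_{b,\ell}=\sum_{i\,:\,v^b_i\leq\ell}(x^b_i-v^b_i)
\qquad(1\leq b\leq t,\ 1\leq\ell<m)\ .
\]
With $\xi_{b,0}=\xi_{b,m}=0$, we have
\begin{equation}
\label{factor_equation}
x^b_i-\ell=\xi_{b,\ell}-\xi_{b,\ell-1}\qquad\text{when }v^b_i=\ell\ .
\end{equation}
So the $\xi_{b,\ell}$ are affine coordinates with origin $v$.  Number
them $\xi_1,\ldots,\xi_N$ in lexicographic order of $(b,\ell)$.  For
$\ell<m$, the initial monomial of~(\ref{factor_equation}) is then
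$\xi_{b,\ell}$.  A point close to $v$ lies in $B^t$, and the entries of
each of its blocks are ordered as in $v$.  By Rado's theorem, it lies
in $P^t$ if and only if every $\xi_j\geq0$.

For a positive integer $s$, let $p_{v,0}(s)$ be the point with
coordinates $\xi_j=\exp(s^j-s^{N+1})$.  For $1\leq j\leq N$, let
$p_{v,j}(s)$ be the same point with $\xi_j$ negated.  For large $s$,
the correct answer is ``yes'' at $p_{v,0}(s)$ and ``no'' at the other
$N$ points.  At all these points,
\[
|\xi^\alpha|=\exp\Bigl(\sum_j\alpha_js^j-s^{N+1}\sum_j\alpha_j\Bigr)\ .
\]
So, for large $s$, any fixed nonzero polynomial has the sign of its
initial term.  In particular, in each deterministic algorithm,
$p_{v,j}(s)$ follows the same path for all large $s$.  We call this the
\emph{limit path} of $(v,j)$.

By the bounded convergence theorem, each limit path ends in the wrong
answer with probability at most $1/3$.  For $j\geq1$, say that $(v,j)$
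is \emph{detected} if the limit paths of $(v,0)$ and $(v,j)$ both end
in the right answer.  This has probability at least $1/3$, so we can
fix a deterministic algorithm that detects at least a third of all
pairs.  Call $v$ \emph{good} if at least $N/6$ of the pairs $(v,j)$ are
detected.  The fraction $\phi$ of good vertices satisfies
$\phi+(1-\phi)/6\geq1/3$, so $\phi\geq1/5$.

Let $v$ be good, and let $f_v$ be the product of the polynomials on the
limit path of $(v,0)$ that are not identically zero.  If $(v,j)$ is
detected, then its limit path leaves that of $(v,0)$ at some node.  The
initial term of that node's polynomial changes sign when we negate
$\xi_j$, so it is divisible by $\xi_j$.  Hence the initial monomial of
$f_v$ lacks at most $5N/6$ of the variables.  For each variable
$\xi_{b,\ell}$ that it lacks, multiply $f_v$ by the factor
$x^b_i-\ell$ of~(\ref{factor_equation}).  The resulting polynomial
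$g_v$ has a corner at $v$ and a program of length at most $2T+N$.

The polynomial $g_v$ is determined by a path in the algorithm together
with an assignment of values from $\{1,\ldots,m\}$ to at most $5N/6$ of
the $tm$ coordinates $x^b_i$.  So at most $3^T2^{tm}m^{5tm/6}$
different polynomials occur.  By Lemma~\ref{corner_lemma},
\[
(m!)^t/5\leq3^T\,2^{tm}\,m^{5tm/6}\,D^{3N+4T}\ .
\]
Since $m!\geq(m/e)^m$ and $N\leq tm$,
\[
T\log(3D^4)\geq tm\Bigl(\frac{\log m}{6}-\log(2eD^3)\Bigr)-\log5\ ,
\]
which is $\Omega(tm\log m)$ once $m$ exceeds a constant.
\end{IEEEproof}

Our main theorem now follows.

\begin{theorem}
\label{main_theorem}
Every deterministic or randomized algorithm that finds an optimal
alphabetic code for $n$ weights takes $\Omega(n\log n)$ time.  This
holds even if the relative order of the weights is fixed in advance and
the largest is $O(n^2)$ times the smallest.
\end{theorem}

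\begin{IEEEproof}
Apply Theorem~\ref{gadget_theorem} with $m$ the largest power of two
not exceeding $n/7$.  The inputs $W(x)$ obey the stated restrictions.
Substitute $W(x)$ for the input of the coding algorithm; since $W$ is
affine, no degree increases.  At each leaf, the cost of the code-tree
that is output is an affine function of $x$.  Add one node that
compares this cost with $\kappa$, and answer ``yes'' if it is at least
$\kappa$.  Whenever the code-tree is optimal, this answer is ``yes''
exactly when $x\in P^t$.  By Lemma~\ref{membership_lemma}, the time is
$\Omega(tm\log m)=\Omega(n\log n)$.
\end{IEEEproof}

The same proof applies to algorithms that compute only the number
$\opt(w)$.  The bound also holds for the expected time of an algorithm
that never errs, because we can stop such an algorithm after three
times its expected time.

\section{Variations on the Lower Bound}
\label{variations_section}

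One might hope to avoid Theorem~\ref{main_theorem} by asking for less.
We consider three ways of doing so: checking a code instead of building
one, restricting the spread of the weights, and accepting a slightly
longer encoding.

\subsection{Verifying a Code}

When the weights change, it is natural to test whether the current code
is still optimal before rebuilding it.  Ramanan~\cite{Ram92} showed
that this takes linear time for alphabetic trees of certain shapes.  In
general, the test is as hard as rebuilding.  Our argument also extends
Belal and Elmasry's bound for unordered codes~\cite{BE06} to randomized
algorithms.

\begin{theorem}
For all large $n$, there is an alphabetic code with $n$ codewords such
that every randomized algorithm that decides whether it is optimal for
given weights takes $\Omega(n\log n)$ time.  The same is true for
unordered prefix-free codes.
\end{theorem}

\begin{IEEEproof}
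Choose $m$ as for Theorem~\ref{main_theorem}, so $t=1$.  Take a
code-tree that is optimal for $W(x)$ when $x$ is the centre of $P$.
Its cost is an affine function of $x$ that is at least $\kappa$ on $P$
and equals $\kappa$ at a point in the relative interior of $P$.  So it
equals $\kappa$ throughout $B$.  By Theorem~\ref{gadget_theorem}, this
tree is optimal for $W(x)$ if and only if $x\in P$, and
Lemma~\ref{membership_lemma} applies.

For unordered codes, use the weights $F,C+x_1,\ldots,C+x_m$, padded to
length $n$ with $2U,4U,8U,\ldots$\,.  Huffman's algorithm merges all
the original weights before it touches the padding, so the padding adds
a constant to $h(x)$.  We now argue in the same way from
Lemma~\ref{huffman_lemma}.
\end{IEEEproof}

\subsection{Weights with a Restricted Ratio}

Suppose the largest weight is at most $R$ times the smallest.  Klawe
and Mumey's algorithm~\cite{KM95} takes linear time when $R$ is a
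constant.  The next theorem shows that linear time is impossible when
$R$ grows with $n$, however slowly, and that $\Theta(n\log n)$ time is
needed when $R$ is any fixed positive power of $n$.

\begin{theorem}
For all sufficiently large $R$ and $n$, every randomized algorithm that
finds an optimal alphabetic code for $n$ weights in $[1,R]$ takes
$\Omega(n\log\min(R,n))$ time.
\end{theorem}

\begin{IEEEproof}
Let $m$ be the largest power of two with $13m^2\leq R$ and $7m\leq n$.
The weights of $W(x)/(96m^2)$ lie in $[1,R]$.  The reduction in the
proof of Theorem~\ref{main_theorem} gives the bound
$\Omega(tm\log m)=\Omega(n\log\min(R,n))$.
\end{IEEEproof}

\subsection{Nearly Optimal Coding}

Call an alphabetic code \emph{$\epsilon$-optimal} for $w$ if its cost
is at most $\opt(w)+\epsilon\sum_iw_i$, that is, if it wastes at most
$\epsilon$ bits per character.  We determine how long a deterministic
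algorithm needs to find one.  The upper bound comes from rounding the
partial sums of the weights.

\begin{theorem}
\label{upper_theorem}
For $1/n\leq\epsilon\leq1/2$, an $\epsilon$-optimal alphabetic code can
be found deterministically in $O(n\log(1/\epsilon))$ time.
\end{theorem}

\begin{IEEEproof}
Let $G=\lceil8n/\epsilon\rceil$.  For $0\leq i\leq n$, let
$S_i=(w_1+\cdots+w_i)/\sum_jw_j$ and $r_i=\lfloor GS_i\rfloor$.  Let
$w'_i=r_i-r_{i-1}$.  A doubling search from $r_{i-1}$ finds $r_i$ with
$O(\log(w'_i+2))$ comparisons.  Since $\sum_iw'_i=G$ and the logarithm
is concave, all the searches take $O(n\log(1/\epsilon))$ time.

For any code-tree, summation by parts gives
\[
\sum_{i=1}^nd_i\Bigl(S_i-S_{i-1}-\frac{w'_i}{G}\Bigr)
=\sum_{i=1}^{n-1}(d_i-d_{i+1})\Bigl(S_i-\frac{r_i}{G}\Bigr)\ .
\]
The paths between consecutive leaves use each of the $2n-2$ edges at
most twice, so $\sum_i|d_i-d_{i+1}|\leq4n$.  Thus, the right side is at
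most $4n/G\leq\epsilon/2$ in absolute value, and an optimal tree for
$w'$ is $\epsilon$-optimal for $w$.  Finding that tree requires no
further access to $w$.
\end{IEEEproof}

The last step is free in our model.  On a RAM it takes $O(n)$ time: we
apply the algorithm of~\cite{HLM05} to the polynomially bounded
positive integers $n^2w'_i+1$, whose optimal trees are optimal for $w'$
because $\sum_id_i<n^2$.

For the lower bound we count connected components.  To get around the
convexity of $P$, we consider only points on the sphere through its
vertices.

\begin{lemma}
\label{sphere_lemma}
If $x\in B$ and $\sum_ix_i^2=\sum_{i=1}^mi^2$, then
$\|x-v\|_1\leq6m\viol(x)$ for some vertex $v$ of $P$.
\end{lemma}

\begin{IEEEproof}
We may assume $x_1\leq\cdots\leq x_m$.  For $1\leq\ell<m$, let
$\sigma_\ell=\sum_{i\leq\ell}(x_i-i)$ and
$\beta_\ell=x_{\ell+1}-x_\ell+1$.  Then $\sigma_\ell\geq-\viol(x)$,
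$\beta_\ell\geq1$ and $\sum_\ell\beta_\ell\leq2m$.  Summation by parts
gives
\[
0=\sum_i(x_i-i)(x_i+i)=-\sum_\ell\sigma_\ell\beta_\ell\ .
\]
So the positive $\sigma_\ell$ sum to at most $2m\viol(x)$, and
$\sum_\ell|\sigma_\ell|\leq3m\viol(x)$.  Finally,
$\sum_i|x_i-i|\leq2\sum_\ell|\sigma_\ell|$.
\end{IEEEproof}

An $\epsilon$-optimal code may be poor on a few blocks, so this lemma
alone does not separate the vertices of $P^t$.  We separate them with
the parity-check matrix of an expander code, used over the reals.

We need two published results.  The first is the existence of
unbalanced expanders (see~\cite{SS96}).  There are constants $\Delta$
and $0<\gamma<1$ such that, for all large even $K$, some
$(K/2)\times K$ zero-one matrix $M$ has $\Delta$ ones in each column,
and any $s\leq\gamma K$ of its columns have ones in at least
$3\Delta s/4$ rows.  At least $\Delta s/2$ of those rows then meet
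exactly one of the $s$ columns.  Therefore,
\begin{equation}
\label{expander_equation}
\|Mu\|_1\geq\Delta s/2
\end{equation}
for every integer vector $u$ with exactly $s\leq\gamma K$ nonzero
entries.  The second is Ben-Or's form of the Milnor--Thom
bound~\cite{Ben83}.  A subset of $\mathbb{R}^a$ defined by any number
of polynomial equations and by $r$ strict or weak polynomial
inequalities, all of degree at most $D$, has at most
$D(2D-1)^{a+r-1}$ connected components.

\begin{theorem}
\label{approximation_theorem}
There is a constant $\epsilon_0>0$ such that, for
$1/n\leq\epsilon\leq\epsilon_0$, every deterministic algorithm that
finds an $\epsilon$-optimal alphabetic code takes
$\Omega(n\log(1/\epsilon))$ time.
\end{theorem}

\begin{IEEEproof}
Let the algorithm take time $T$.  Let $m$ be the largest power of two
with $m^7\leq1/\epsilon$.  By choosing $\epsilon_0$ small, we can make
$m$ exceed any given constant; in particular, $7m\leq m^7\leq n$.
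Apply Theorem~\ref{gadget_theorem} and let $K=tm\geq n/14$.

Let $Y$ be the set of $x\in B^t$ such that every block has sum of
squares $\sum_{i=1}^mi^2$ and the algorithm's output on $W(x)$ costs at
least $\kappa$.  Every vertex of $P^t$ lies in $Y$.  The total weight
of $W(x)$ is at most $1201nm^4$, so every $x\in Y$ satisfies
\[
\sum_b\viol(x^b)\leq\kappa-\opt(W(x))\leq1201\,\epsilon nm^4\ .
\]
By Lemma~\ref{sphere_lemma}, every $x\in Y$ is within $\ell_1$-distance
$\lambda$ of a vertex, where
$\lambda=7206\,\epsilon nm^5=O(K/m^2)$.

For each vertex $v$, the vector $Mv$ has $K/2$ non-negative integer
entries whose sum is at most $\Delta Km$.  There are at most
\[
\binom{\Delta Km+K/2}{K/2}\leq m^{K/2}\,2^{O(K)}
\]
such vectors, and at least $(m/e)^K$ vertices.  So, for some vector
$c$, the set $Z=\{x\in Y:Mx=c\}$ contains at least $m^{K/2}2^{-O(K)}$
vertices.

Let $v\in Z$ be a vertex.  We claim that no $x\in Z$ has
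$\|x-v\|_1=\gamma K/2$.  Otherwise, let $v'$ be a vertex within
distance $\lambda$ of $x$, and let $s$ be the number of nonzero entries
of the integer vector $v'-v$.  For large $m$, we have
$s\leq\gamma K/2+\lambda\leq\gamma K$.  Since $Mx=Mv$,
inequality~(\ref{expander_equation}) gives
\[
\Delta s/2\leq\|M(v'-v)\|_1=\|M(v'-x)\|_1\leq\Delta\lambda\ .
\]
So $s\leq2\lambda$, and $\|x-v\|_1\leq ms+\lambda=O(K/m)$.  For large
$m$ this is less than $\gamma K/2$, which proves the claim.

Hence the component of $Z$ containing $v$ lies within $\ell_1$-distance
$K$ of $v$, and so contains at most $2^K\binom{2K}{K}\leq8^K$ integer
points.  Therefore, $Z$ has at least $m^{K/2}2^{-O(K)}$ components.

On the other hand, consider the points of $Z$ that follow a given path
in the algorithm.  If we add a variable for each value computed on the
path, they form the projection of a set in at most $K+T$ dimensions
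that is defined by equations and at most $2K+T+1$ inequalities, all of
degree at most $D$.  There are at most $3^T$ paths, so $Z$ has at most
$2^{O(K+T)}$ components.  Comparing the two bounds gives
$T=\Omega(K\log m)=\Omega(n\log(1/\epsilon))$.
\end{IEEEproof}

Theorems~\ref{upper_theorem} and~\ref{approximation_theorem} match.  In
particular, every deterministic linear-time algebraic algorithm wastes
$\Omega(1)$ bits per character on some inputs, as the constructions
descended from Shannon's do.  We do not know whether
Theorem~\ref{approximation_theorem} extends to randomized algorithms.

\begin{thebibliography}{99}

\bibitem{Huf52}
D.~A. Huffman, ``A method for the construction of minimum-redundancy
codes,'' \emph{Proc. IRE}, vol.~40, pp. 1098--1101, 1952.

\bibitem{vL76}
J.~van Leeuwen, ``On the construction of Huffman trees,'' in
\emph{Proc. 3rd ICALP}, 1976, pp. 382--410.

\bibitem{GM59}
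E.~N. Gilbert and E.~F. Moore, ``Variable-length binary encodings,''
\emph{Bell Syst. Tech. J.}, vol.~38, pp. 933--967, 1959.

\bibitem{Knu71}
D.~E. Knuth, ``Optimum binary search trees,'' \emph{Acta Informatica},
vol.~1, pp. 14--25, 1971.

\bibitem{HT71}
T.~C. Hu and A.~C. Tucker, ``Optimal computer search trees and
variable-length alphabetical codes,'' \emph{SIAM J. Appl. Math.},
vol.~21, pp. 514--532, 1971.

\bibitem{GW77}
A.~M. Garsia and M.~L. Wachs, ``A new algorithm for minimum cost binary
trees,'' \emph{SIAM J. Comput.}, vol.~6, pp. 622--642, 1977.

\bibitem{Knu98}
D.~E. Knuth, \emph{The Art of Computer Programming}, vol.~3, 2nd~ed.
Addison-Wesley, 1998.

\bibitem{Meh77}
K.~Mehlhorn, ``A best possible bound for the weighted path length of
binary search trees,'' \emph{SIAM J. Comput.}, vol.~6, pp. 235--239,
1977.

\bibitem{BDDV24}
R.~Bruno, R.~De~Prisco, A.~De~Santis, and U.~Vaccaro, ``Bounds and
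algorithms for alphabetic codes and binary search trees,''
arXiv:2407.16443, 2024.

\bibitem{Gag05}
T.~Gagie, ``Dynamic Shannon coding,'' arXiv:cs/0503085, 2005.

\bibitem{GIL18}
M.~Golin, J.~Iacono, S.~Langerman, J.~I. Munro, and Y.~Nekrich,
``Dynamic trees with almost-optimal access cost,'' arXiv:1806.10498,
2018.

\bibitem{KM95}
M.~Klawe and B.~Mumey, ``Upper and lower bounds on constructing
alphabetic binary trees,'' \emph{SIAM J. Discrete Math.}, vol.~8,
pp. 638--651, 1995.

\bibitem{LP98}
L.~L. Larmore and T.~M. Przytycka, ``The optimal alphabetic tree
problem revisited,'' \emph{J. Algorithms}, vol.~28, pp. 1--20, 1998.

\bibitem{HLM05}
T.~C. Hu, L.~L. Larmore, and J.~D. Morgenthaler, ``Optimal integer
alphabetic trees in linear time,'' in \emph{Proc. 13th ESA}, 2005,
pp. 226--237.

\bibitem{BE06}
A.~Belal and A.~Elmasry, ``Verification of minimum-redundancy prefix
codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, pp. 1399--1404, 2006.

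\bibitem{Rad52}
R.~Rado, ``An inequality,'' \emph{J. London Math. Soc.}, vol.~27,
pp. 1--6, 1952.

\bibitem{SK64}
E.~S. Schwartz and B.~Kallick, ``Generating a canonical prefix
encoding,'' \emph{Commun. ACM}, vol.~7, pp. 166--169, 1964.

\bibitem{GKMS96}
D.~Grigoriev, M.~Karpinski, F.~Meyer auf der Heide, and R.~Smolensky,
``A lower bound for randomized algebraic decision trees,'' in
\emph{Proc. 28th STOC}, 1996, pp. 612--619.

\bibitem{Gri99}
D.~Grigoriev, ``Randomized complexity lower bound for arrangements and
polyhedra,'' \emph{Discrete Comput. Geom.}, vol.~21, pp. 329--344,
1999.

\bibitem{BS83}
W.~Baur and V.~Strassen, ``The complexity of partial derivatives,''
\emph{Theoret. Comput. Sci.}, vol.~22, pp. 317--330, 1983.

\bibitem{BCS97}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi, \emph{Algebraic
Complexity Theory}.  Springer, 1997.

\bibitem{Ram92}
P.~Ramanan, ``Testing the optimality of alphabetic trees,''
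\emph{Theoret. Comput. Sci.}, vol.~93, pp. 279--301, 1992.

\bibitem{SS96}
M.~Sipser and D.~A. Spielman, ``Expander codes,'' \emph{IEEE Trans.
Inf. Theory}, vol.~42, pp. 1710--1722, 1996.

\bibitem{Ben83}
M.~Ben-Or, ``Lower bounds for algebraic computation trees,'' in
\emph{Proc. 15th STOC}, 1983, pp. 80--86.

\end{thebibliography}

\end{document}
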